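\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Quantum $\W$--algebras and gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

\subsection{}
In \cite{FF} B.~Feigin and E.~Frenkel defined the quantum $\W$--algebra
$\W_{q,p}(\sw_N)$, which was found independently by H.~Awata, H.~Kubo,
S.~Odake and J.~Shiraishi \cite{AKOS}. It quantizes the Poisson algebra of
\cite{FR1}, and for $N=2$ it is the deformed Virasoro algebra of
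\cite{SKAO}. Its generating currents $T_m(w)$ are the coefficients of the
Miura operator
\begin{equation}\label{miura}
L=\sum_{m=0}^N T_m(w)\tau^m=\no{(1+U_1)\cdots(1+U_N)},\qquad
U_j=\La_j(w)\tau ,
\end{equation}
where the $\La_j(w)$ are vertex operators and $\tau$ is the shift
$w\mapsto pw$.

Two theorems are proved in \cite{FF}. The first says that
$\W_{q,p}(\sw_N)$ commutes with the screening currents $S_i^\pm(z)$ modulo
total differences. The second is the quadratic relation between $T_1(z)$
and $T_m(w)$.

\subsection{}
In \cite{FF} and \cite{AKOS} these are two separate computations. For the
first theorem one lists the products of the screening current with $\La_i$
and $\La_{i+1}$, and examines in turn the terms that contain one or both of
these fields. For the second, one starts from three products $\La_i\La_j$,
for $i<j$, $i=j$ and $i>j$. The proof in \cite{FF} then multiplies $\La_i$
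by each monomial of $T_m$, distinguishes cases by the position of $i$ among
its indices, and takes residues. Most of the residues must then be
cancelled against those of other monomials.

The relation so obtained is the base of Odake's induction \cite{O} for the
remaining quadratic relations. The same currents have also been studied by
means of the quantum toroidal algebra of $\gl_1$, see \cite{N,HMNW,HJ}.

\subsection{}
We derive both theorems from one observation, without expanding $L$ into
monomials. \emph{Contraction with a vertex operator acts on the factors of
$L$ as a gauge transformation}
$$U_j\longmapsto G_{j-1}\,U_j\,G_j^{-1},$$
where $G_0,\ldots,G_N$ are scalar series in $w/z$.

For $S_i^\pm(z)$ only $G_i$ differs from $1$, and it is a fractional linear
function. This one function accounts for $\La_i$ and $\La_{i+1}$, for both
orders of the product, and for both families of screening currents.

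For $\La_i(z)$ the sequence $G_k$ has a single jump. Hence the gauge
factors cancel everywhere, except in the $i$th factor of $L$ and at its two
ends. The ends produce the structure functions of the quadratic relation.
The $i$th factor produces the commutator $[E,1+U_i]$, where
$E=\tau^{-1}\delta(w/z)$. The quadratic relations, for all $m$ at once, are
then the Leibniz rule for $[E,L]$. No cases arise, and no residues have to
be matched.

The proofs start from the defining relations of the Heisenberg algebra and
use only formal series.

\subsection{}
Several ingredients have precedents. The last step in the proof of
Theorem~\ref{screen}, where two $\delta$--functions combine into a total
difference, is the one used in \cite{SKAO,FF,AKOS}, and the resulting
formula is in \cite{AKOS}. In that theorem we simplify only what precedes
this step. Formula \eqref{bl} below is a form of the duality between root
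and fundamental weight generators, cf. \cite{FR2}. Applying the Leibniz
rule to a factorized operator is the standard way to prove the
Kupershmidt--Wilson theorem \cite{KW} for classical $\W$--algebras, see
\cite[Sect.~2.7]{DKV}. Finally, N.~Haouzi and S.~Jeong \cite{HJ}, following
\cite{GR}, interpret Miura operators as $R$--matrices. Our identity
\eqref{lax} is an intertwining relation of the kind they consider, but its
proof needs neither the toroidal algebra nor its $R$--matrix.

\subsection{}
Sect.~2 fixes the definitions, and Sect.~3 establishes the gauge formula.
It is applied to the screening currents in Sect.~4 and to the quadratic
relations in Sect.~5.

\section{The free field realization.}

\subsection{Generators.}
Let $q=e^h$ and $p=q^{1-\beta}$; all complex powers of $q$, $p$ and $p/q$
are defined through $h$. We assume that none of these three numbers is a
root of unity, as the formulas of \cite{FF} require. The condition $|p|<1$
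will not be needed.

The Heisenberg algebra has generators $a_i[n]$, $1\le i<N$, $n\in\Z$. The
$a_i[0]$ are central, and for $n\ne0$
$$[a_i[n],a_j[m]]=\frac{(1-q^n)(1-(p/q)^n)}{n}\,
\frac{p^{A_{ij}n/2}-p^{-A_{ij}n/2}}{1-p^n}\,\delta_{n,-m},$$
where $(A_{ij})$ is the Cartan matrix of $\sw_N$. In terms of
$$b_i[n]=p^{ni/2}a_i[n],\qquad \ka_n=(1-q^{-n})(1-(p/q)^{-n}),$$
this reads
\begin{equation}\label{bb}
n\,[b_i[n],b_j[-n]]=\ka_n\bigl(p^n\delta_{j,i-1}-(1+p^n)\delta_{j,i}
+\delta_{j,i+1}\bigr).
\end{equation}
The Fock module $\pi_\mu$ is generated by a vector $v_\mu$ with
$a_i[n]v_\mu=0$ for $n>0$ and $a_i[0]v_\mu=\mu(\alpha_i^\vee)v_\mu$.

The elements $\la_1[n],\ldots,\la_N[n]$ are defined by the linear system
\begin{equation}\label{system}
\la_i[n]-\la_{i+1}[n]=b_i[n],\qquad \sum_{i=1}^Np^{(1-i)n}\la_i[n]=0 .
\end{equation}
It has a unique solution for any right hand sides, because
$\sum_ip^{(1-i)n}\neq0$. Put
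$$\La_i(z)=p^{i-(N+1)/2}q^{-\la_i[0]}\,
\no{\exp\Bigl(-\sum_{n\ne0}\la_i[n]z^{-n}\Bigr)}.$$
The algebra $\W_{q,p}(\sw_N)$ is generated by the Fourier coefficients of
$$T_m(w)=\sum_{j_1<\dots<j_m}
\no{\La_{j_1}(w)\La_{j_2}(pw)\cdots\La_{j_m}(p^{m-1}w)}.$$
Here $T_0=1$, and $T_N=1$ by \eqref{system}.

\subsection{The Miura operator.}
Let $\tau$ be an invertible symbol with $\tau F(z,w)=F(z,pw)\tau$. Then the
definition of the $T_m(w)$ is formula \eqref{miura}. Between colons the
fields commute with one another and with scalar series. Such an expression
is evaluated by moving every $\tau$ to the right and normally ordering the
coefficients. We abbreviate
$$x=w/z,\qquad L_{<i}=(1+U_1)\cdots(1+U_{i-1}),\qquad
L_{>i}=(1+U_{i+1})\cdots(1+U_N).$$

All identities are understood as identities of matrix elements in monomial
bases of the Fock modules. The matrix elements of a normally ordered
product are Laurent polynomials in $z,w$, up to a fixed power of $z$. So
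such a product may be multiplied by any formal series in $x^{\pm1}$, in
particular by $\delta(x)=\sum_{n\in\Z}x^n$. We use two properties of this
series. It is the expansion of $1/(1-x)$ at $0$ minus its expansion at
$\infty$, and $\delta(x)\La_j(w)=\delta(x)\La_j(z)$ between colons.

\section{Contractions as gauge transformations.}

We first show that the commutators with $\la_j[-n]$ have the shape
$\eta_{j-1}-p^n\eta_j$.

\begin{lem}\label{comm}
For $n\ne0$ we have
\begin{align}
n\,[b_i[n],\la_j[-n]]&=\ka_n(\delta_{i,j-1}-p^n\delta_{i,j}),\label{bl}\\
n\,[\la_i[n],\la_j[-n]]&=\ka_n(\theta_{i,j-1}-p^n\theta_{i,j}),\label{ll}
\end{align}
where $\theta_{i,k}=p^{Nn}/(1-p^{Nn})$ for $k<i$, and
$\theta_{i,k}=1/(1-p^{Nn})$ for $k\ge i$.
\end{lem}

\begin{proof}
By uniqueness, it is enough to check the linear equations that
\eqref{system} imposes on these commutators.

Let $y_j$ be the right hand side of \eqref{bl}. Then $y_j-y_{j+1}$ is the
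right hand side of \eqref{bb}, and $\sum_jp^{(j-1)n}y_j=0$. This proves
\eqref{bl}.

For \eqref{ll} we vary $i$. The consecutive differences are given by
\eqref{bl}, since $\theta_{i,k}-\theta_{i+1,k}=\delta_{i,k}$. The weighted
sum vanishes, since
$$\sum_{i=1}^Np^{(1-i)n}\theta_{i,k}
=\frac1{1-p^{Nn}}\sum_{l=1-k}^{N-k}p^{ln}=\frac{p^{(1-k)n}}{1-p^n},
\qquad 0\le k\le N.$$
\end{proof}

Now consider a vertex operator
$$X(z)=X_0(z)\,\no{\exp\Bigl(-\sum_{n\ne0}\xi[n]z^{-n}\Bigr)},$$
where $\xi[n]$ is a linear combination of the $a_i[n]$, and $X_0(z)$
commutes with all $a_i[n]$, $n\neq0$. In normally ordered products $X_0(z)$
stands on the left.

\begin{lem}\label{gauge}
Suppose that there are numbers $\eta_k(n)$ and $d_k\neq0$, $0\le k\le N$,
such that for all $j$ and all $n\neq0$
$$n\,[\xi[n],\la_j[-n]]=\eta_{j-1}(n)-p^n\eta_j(n),\qquad
q^{-\la_j[0]}X_0=\frac{d_{j-1}}{d_j}X_0\,q^{-\la_j[0]}.$$
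Then $X(z)L$ and $LX(z)$ are both of the form
$$\no{X(z)\,(1+G_0U_1G_1^{-1})(1+G_1U_2G_2^{-1})\cdots
(1+G_{N-1}U_NG_N^{-1})},$$
where, respectively,
\begin{equation}\label{G}
G_k=\exp\sum_{n>0}\frac{\eta_k(n)}{n}x^n\qquad\text{and}\qquad
G_k=d_k\exp\sum_{n>0}\frac{\eta_k(-n)}{n}x^{-n}.
\end{equation}
\end{lem}

\begin{proof}
If $[A,B]$ is a scalar, then $e^Ae^B=e^{[A,B]}e^Be^A$. Hence
$X(z)\La_j(w)$ and $\La_j(w)X(z)$ equal
$G_{j-1}(x)G_j(px)^{-1}\no{X(z)\La_j(w)}$, with the first and the second
choice in \eqref{G}, respectively. In a normally ordered product each
$\La_j$ contributes its own factor. It remains to note that
$G_j(px)^{-1}\tau=\tau G_j(x)^{-1}$.
\end{proof}

\section{Commutation with the screening currents.}

Adjoin operators $Q_j$ with $[a_i[n],Q_j]=\beta A_{ij}\delta_{n,0}$. The
two families of screening currents of \cite{FF} are given by one formula,
$$S_i^\pm(z)=e^{\ep Q_i}z^{\ep a_i[0]}\,
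\no{\exp\Bigl(\sum_{n\ne0}\frac{a_i[n]}{s^{-n}-1}z^{-n}\Bigr)},$$
where $(\ep,s)=(1,q)$ for $S_i^+$ and $(\ep,s)=(-1/\beta,p/q)$ for $S_i^-$.
Put $t=p/s$. In both cases
$$s^\ep=q,\qquad q^{-\beta\ep}=t,\qquad \ka_n=(1-s^{-n})(1-t^{-n}).$$

Fix $i$ and the sign, and write $S(z)=S_i^\pm(p^{-i/2}z)$. Between colons,
$S(sz)/S(z)$ and $p^{-1}\La_{i+1}(z)/\La_i(z)$ both equal
$q^{a_i[0]}\exp\sum_{n\ne0}b_i[n]z^{-n}$. Thus
\begin{equation}\label{diff}
s\,\no{S(sz)\La_i(z)}=t^{-1}\,\no{S(z)\La_{i+1}(z)}.
\end{equation}
A total difference is a series of the form
$$\D_sC(z)=\frac{C(z)-C(sz)}{z(1-s)}.$$

\begin{thm}\label{screen}
For every $A\in\W_{q,p}(\sw_N)$ and every $i$ there are operator-valued
series $C_i^\pm(z)$ such that
$$[A,S_i^+(z)]=\D_qC_i^+(z),\qquad [A,S_i^-(z)]=\D_{p/q}C_i^-(z).$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{gauge} to $S(z)$, for which $\xi[n]=b_i[n]/(1-s^{-n})$.
By \eqref{system} we have
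$[\la_j[0],Q_i]=\beta(\delta_{i,j}-\delta_{i,j-1})$. By this and
\eqref{bl} we may take $\eta_i(n)=1-t^{-n}$, $d_i=t^{-1}$, and $\eta_k=0$,
$d_k=1$ for $k\ne i$. So $G_k=1$ for $k\neq i$, and the two series $G_i$
are the expansions at $0$ and at $\infty$ of
$$r(x)=\frac{1-x/t}{1-x}.$$
The only factors of $L$ that change are
$$(1+U_ir^{-1})(1+rU_{i+1})
=1+U_iU_{i+1}+\frac{1-px}{1-sx}\,U_i+\frac{1-x/t}{1-x}\,U_{i+1}.$$
Subtracting the two expansions, we get
$$[S(z),L]=(1-t)\,\no{S(z)L_{<i}
\bigl(\delta(sx)U_i-t^{-1}\delta(x)U_{i+1}\bigr)L_{>i+1}}.$$
Let $B(z)=\no{S(z)L_{<i}\,\delta(sx)U_i\,L_{>i+1}}$. Since
$\delta(x)U_j=\delta(x)\La_j(z)\tau$, formula \eqref{diff} turns this into
$$[S(z),L]=(1-t)\bigl(B(z)-sB(sz)\bigr)=(1-s)(1-t)\,\D_s\bigl(zB(z)\bigr).$$

Taking the coefficient of $w^{-n}\tau^m$ and rescaling $z$, we obtain the
theorem for the generators. It passes to sums, and to products: if
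$[A,S]=\D_sC$ and $[A',S]=\D_sC'$, then $[AA',S]=\D_s(AC'+CA')$.
\end{proof}

A total difference has no term in $z^{-1}$, which gives the following.

\begin{cor}
On any Fock module on which $S_i^\pm(z)$ has integral powers of $z$, its
residue intertwines the actions of $\W_{q,p}(\sw_N)$.
\end{cor}

\begin{rem}
A series $\sum_\nu c_\nu z^\nu$ is a total difference exactly when
$c_\nu=0$ for all $\nu$ with $s^{\nu+1}=1$. Hence Theorem~\ref{screen} also
holds for infinite sums of elements of $\W_{q,p}(\sw_N)$ that are finite on
every vector.\qed
\end{rem}

\section{The quadratic relations.}

Put $c=(1-q)(1-p/q)/(1-p)$, and
\begin{equation}\label{f}
f_{m,N}(x)=\exp\sum_{n>0}\frac{\phi_m(n)}{n}x^n,\qquad
\phi_m(n)=\ka_n\frac{p^{mn}-p^{Nn}}{1-p^{Nn}}.
\end{equation}
For $|p|<1$ this is the Taylor series of the infinite product denoted by
$f_{m,N}(x)$ in \cite{FF}, as one sees by taking logarithms.

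\begin{thm}\label{quad}
For $1\le m\le N-1$,
\begin{multline}\label{rel}
f_{m,N}\Bigl(\frac wz\Bigr)T_1(z)T_m(w)
-f_{m,N}\Bigl(\frac{z}{p^{m-1}w}\Bigr)T_m(w)T_1(z)\\
=c\left(\delta\Bigl(\frac{w}{pz}\Bigr)T_{m+1}(z)
-\delta\Bigl(\frac{p^mw}{z}\Bigr)T_{m+1}(w)\right).
\end{multline}
\end{thm}

\begin{proof}
Introduce the series
$$H_\pm(x)=\exp\sum_{\pm n>0}\frac{\ka_n}{1-p^{Nn}}\frac{x^n}{|n|},\qquad
K_\pm(x)=H_\pm(p^Nx),\qquad g_\pm=H_\pm/K_\pm .$$
Then $g_\pm=\exp\sum_{\pm n>0}\ka_nx^n/|n|$ are the expansions at $0$ and
at $\infty$ of
$$\frac{(1-x/q)(1-qx/p)}{(1-x)(1-x/p)}=1+\frac{c}{1-x/p}-\frac{c}{1-x}.$$
So $g_+-g_-=c\,(\delta(x/p)-\delta(x))$. Let $E=\tau^{-1}\delta(x)$. We
have $EU_i=\delta(x/p)\La_i(z)$ and $U_iE=\delta(x)\La_i(z)$, and therefore
\begin{equation}\label{one}
(g_+-g_-)\La_i(z)=c\,[E,1+U_i].
\end{equation}

Apply Lemma~\ref{gauge} to $\La_i(z)$, with all $d_k=1$. By \eqref{ll},
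$G_k=K_\pm$ for $k<i$ and $G_k=H_\pm$ for $k\ge i$. Thus $L_{<i}$ is
conjugated by $K_\pm$, and $L_{>i}$ by $H_\pm$, while the $i$th factor
becomes $K_\pm(g_\pm+U_i)H_\pm^{-1}$. This gives
\begin{align*}
K_+^{-1}\,\La_i(z)L\,H_+&=\no{\La_i(z)L_{<i}(g_++U_i)L_{>i}},\\
K_-^{-1}\,L\La_i(z)\,H_-&=\no{\La_i(z)L_{<i}(g_-+U_i)L_{>i}}.
\end{align*}
Subtract, and sum over $i$. By \eqref{one} and the Leibniz rule,
\begin{equation}\label{lax}
\begin{split}
K_+^{-1}\,T_1(z)L\,H_+-K_-^{-1}\,LT_1(z)\,H_-
&=c\sum_{i=1}^N\no{L_{<i}[E,1+U_i]L_{>i}}\\
&=c\,[E,L].
\end{split}
\end{equation}

Formula \eqref{rel} is the coefficient of $\tau^m$ in \eqref{lax}. Indeed,
$$[E,T_{m+1}(w)\tau^{m+1}]
=\bigl(\delta(x/p)T_{m+1}(z)-\delta(p^mx)T_{m+1}(w)\bigr)\tau^m,$$
and the scalar factors on the left are
$$\frac{H_\pm(p^mx)}{H_\pm(p^Nx)}=\exp\sum_{\pm n>0}\frac{\phi_m(n)}{|n|}x^n.$$
These equal $f_{m,N}(x)$ and $f_{m,N}(p^{1-m}/x)$, because
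$\ka_{-n}=p^n\ka_n$ implies $\phi_m(-n)=p^{(1-m)n}\phi_m(n)$.
\end{proof}

\begin{rem}
In the arXiv text of \cite{FF} the second series in \eqref{rel} is printed
as $f_{m,N}(z/w)$. This makes no difference for $m=1$, but for $1<m<N$ the
factor $p^{m-1}$ is necessary. Otherwise the nonzero power series
$f_{m,N}(z/w)-f_{m,N}(p^{1-m}z/w)$ would annihilate $T_m(w)T_1(z)$. But the
diagonal matrix element of $T_m(w)T_1(z)$ at $v_0$ is a nonzero power
series in $z/w$: its constant term is a product of two symmetric Gaussian
binomial coefficients in $p$. In terms of the currents
$W^m(w)=T_m(p^{(1-m)/2}w)$, formula \eqref{rel} is exactly the relation
stated in \cite[Sect.~2.2]{AKOS} and in \cite{O}.\qed
\end{rem}

\end{document}
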